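\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Curves of maximal rank on rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic maximal rank theorem for every rational homogeneous variety $Z$ of dimension at least $4$: there exist smooth curves on $Z$ with general moduli and with the expected Hilbert function, in all large degrees and in asymptotically the whole Brill--Noether range of genera. In particular, the general rational curve of large degree on a Grassmannian or on a quadric of dimension at least $4$ has maximal rank.
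\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Z$ be a smooth projective variety and let $L$ be a line bundle on $Z$. A curve $C\subset Z$ has \emph{maximal rank with respect to $L$} if the restriction map
$$H^0(Z,L)\longrightarrow H^0(C,L_{|C})$$
is injective or surjective. For $Z=\PP^r$, the Maximal Rank Conjecture predicted this behaviour for a general embedding of a general curve. Hirschowitz \cite{HI} proved it for rational space curves, and Ballico and Ellia \cite{BE1,BE2} proved it for space curves and for nonspecial curves. The general case is due to Larson.

\begin{teo}[\cite{LA}]\label{larson}
Let $r\geq3$ and $\rho(g,r,d):=(r+1)d-rg-r(r+1)\geq0$. A general curve of genus $g$, embedded in $\PP^r$ by a general linear series of degree $d$, has maximal rank with respect to $\OO_{\PP^r}(k)$ for all $k$.
\end{teo}

Vector bundles, collections of linear series and quadratic relations among sections lead to curves in Grassmannians, in products of projective spaces and in quadrics. This raises the following question.

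\begin{prob}\label{problem}
Let $Z=G/P$ be a rational homogeneous variety. Does a general curve of genus $g$ have an embedding of maximal rank in $Z$ with a prescribed homology class?
\end{prob}

For products of projective spaces, Ballico \cite{BA} made conjectures on the multigraded Hilbert function of curves of small genus, and obtained results for unions of lines. For quadrics, Lian \cite{LI} has determined exactly when a general curve has a nondegenerate map $f$ with $H^1(f^*T_Z)=0$. For unions of multiple points there is the asymptotic theorem of Alexander and Hirschowitz \cite{AH}, which holds on any projective variety. We know of no earlier maximal rank theorem for irreducible curves which applies to all Grassmannians or flag varieties, even in genus $0$. The proofs for $\PP^r$ proceed by induction, moving part of the curve into a hyperplane or a quadric, and most homogeneous varieties have no homogeneous divisor to play this role.

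In this paper we solve Problem \ref{problem} asymptotically, for all $Z$ of dimension $n\geq4$. Let $\omega_1,\dots,\omega_m$ be the basis of $\mathrm{Pic}(Z)$ which generates the nef cone. We identify a curve class $\beta$ with the vector of the integers $\beta_i:=\omega_i\cdot\beta$, we call $|\beta|:=\sum\beta_i$ its degree, and we set
$$\mu(\beta):=\min_Q\frac{c_1(Q)\cdot\beta}{\rk Q},$$
where $Q$ runs over the nonzero $G$-equivariant quotient bundles of $T_Z$.

The counterpart on $Z$ of a general curve in $\PP^r$ is a smooth connected curve $C$ with $H^1(T_{Z|C})=0$. Such a curve moves in a family of the expected dimension, whose general member has general moduli. Its class $\beta$ and its genus $g$ satisfy
\begin{equation}\label{range}
g\leq\mu(\beta),
\end{equation}
since every $Q_{|C}$ is globally generated and has no $H^1$, so that $\rk Q\leq\chi(Q_{|C})$. We refer to (\ref{range}) as the \emph{Brill--Noether range}. On $\PP^r$ it reads $\rho(g,r,d)\geq -r(r+1)$.

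For $I\subset\{1,\dots,m\}$, the line bundle $\omega_I:=\sum_{i\in I}\omega_i$ defines a projection $\pi_I:Z\to Z_I$ onto a rational homogeneous variety. Let $L=\sum k_i\omega_i$ be nef and nonzero, and let $|L|:=\max k_i$. We say that $L$ is \emph{$\varepsilon$-wide} if
$$\dim Z_I\geq4\qquad\text{for }I=\{i: k_i\geq\varepsilon|L|\}.$$
All powers of a given ample line bundle are $\varepsilon$-wide for small $\varepsilon$. If $\dim Z_{\{i\}}\geq4$ for all $i$, then every nonzero nef line bundle is $\varepsilon$-wide for all $\varepsilon\leq 1$. Our main result is the following.

\begin{teo}\label{main}
Let $Z$ be a rational homogeneous variety of dimension at least $4$ and let $0<\varepsilon<1$. There is an integer $d_0$ such that, for all $\beta\in\mathbb N^m$ and all integers $g$ with
$$|\beta|\geq d_0\qquad\text{and}\qquad0\leq g\leq\mu(\beta)-\varepsilon|\beta|,$$
the Hilbert scheme of $Z$ has an irreducible component whose general point is a smooth connected curve $C$ of class $\beta$ and genus $g$ satisfying:
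\begin{itemize}
\item[$(i)$] $H^1(T_{Z|C})=0$, so that $C$ has general moduli;
\item[$(ii)$] $C$ has maximal rank with respect to every $\varepsilon$-wide line bundle.
\end{itemize}
\end{teo}

Line bundles on $Z$ which are not nef have no sections. Hence $C$ has maximal rank with respect to \emph{every} line bundle when, for instance, $Z$ is a variety of flags in a vector space of dimension at least $5$. We single out two other cases.

\begin{cor}\label{rankone}
Let $Z$ be a rational homogeneous variety of dimension $n\geq4$ with $\mathrm{Pic}(Z)=\mathbb Z\cdot\OO_Z(1)$ and $-K_Z=\OO_Z(\iota)$, $\iota>0$. Let $\varepsilon>0$. For $d$ large and $0\leq g\leq(\iota/n-\varepsilon)d$, a general curve of genus $g$ has an embedding of degree $d$ in $Z$ which has maximal rank with respect to all $\OO_Z(k)$. The general rational curve of large degree on $Z$ has maximal rank with respect to all $\OO_Z(k)$.
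\end{cor}

\begin{cor}\label{products}
Fix $r_1,\dots,r_m\geq4$ and $\varepsilon>0$. Assume that $d=d_1+\dots+d_m$ is large and that $\rho(g,r_i,d_i)\geq\varepsilon d$ for all $i$. Let $C$ be a general curve of genus $g$ and let $(L_i,V_i)$ be general linear series on $C$ of degree $d_i$ and dimension $r_i$. Then the multiplication map
$$\mathrm{Sym}^{k_1}V_1\otimes\dots\otimes\mathrm{Sym}^{k_m}V_m\longrightarrow H^0(C,L_1^{k_1}\otimes\dots\otimes L_m^{k_m})$$
is injective or surjective for all $k_1,\dots,k_m\geq0$.
\end{cor}

For $Z=\PP^r$, Theorem \ref{main} is contained in Theorem \ref{larson}, which we do not use. Our proof involves no induction on $Z$ or on $L$. We obtain $C$ by smoothing a long chain of translates of finitely many fixed curves, and we control the Hilbert function in two steps. Write $k=|L|$.

The first step shows that a general chain imposes the expected number of conditions on $H^0(Z,L)$, unless the number of conditions is within $o(k^3)$ of $h^0(Z,L)$. For \emph{independent} general translates of a subspace of an irreducible representation, statements of this type follow from the stationarity method of Blomenhofer and Casarotti \cite{BC1,BC2}: an unexpected linear relation produces an invariant subspace. The members of a chain are not independent, and this is the main difficulty. We show that a relation still produces a large subspace of $H^0(Z,L)^\vee$ which depends only on a small part of the configuration. That part can be repeated many times at little cost, and the resulting subspaces fill $H^0(Z,L)^\vee$.

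The second step removes the error. We let the chain acquire many additional nodes. Separating the branches at one of them leaves, in the limit, an embedded point, as in the work of Hartshorne and Hirschowitz on lines \cite{HH}. Since $n\geq4$, the direction of this embedded point can vary, and a theorem of Rado \cite{RA} turns the approximate statements of the first step into an exact one.

\medskip

The ground field is $\mathbb C$, and $G$ is semisimple and simply connected. From now on $Z=G/P$ has dimension $n\geq4$. We denote by $\Pi$ the set of the projections $\pi_I$ with $\dim Z_I\geq4$; it contains the identity. A subscheme of $Z$ is \emph{well placed} if every $\pi\in\Pi$ restricts to a closed embedding on it. The union of two subschemes is defined by the intersection of their ideal sheaves.

\section{Preliminary results}

\subsection{Generalities about homogeneous varieties}

A nef line bundle $L$ on $Z$ is globally generated, and $V_L:=H^0(Z,L)$ is an irreducible $G$-module by the Borel--Weil theorem. In particular the multiplication maps $V_L\otimes V_{L'}\to V_{L+L'}$ are surjective for nef $L,L'$, so the ring $\bigoplus_LV_L$ is finitely generated. We set $N_L:=\dim V_L$. For a subscheme $B\subset Z$ we denote by
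$$\spn{B}_L\subset V_L^\vee$$
the annihilator of $H^0(\II_B\otimes L)$. One has $\spn{B\cup B'}_L=\spn{B}_L+\spn{B'}_L$.

Let $L=\sum k_i\omega_i$ be nef, let $0<\theta\leq1$ and let $\lfloor\theta L\rfloor:=\sum\lfloor\theta k_i\rfloor\omega_i$. Weyl's formula for $N_L$ has at most $n$ nontrivial factors, and $\lfloor\theta t\rfloor+1\geq\frac\theta2(t+1)$ for all $t\geq0$. Hence
\begin{equation}\label{weyl}
N_{\lfloor\theta L\rfloor}\geq(\theta/2)^nN_L.
\end{equation}

Let $P_x$ be the stabilizer of $x\in Z$. By the Bruhat decomposition, $P_x$ has finitely many orbits on each $Z_I$, and the only orbit of dimension $0$ is $\pi_I(x)$. The weights of a maximal torus of $P_x$ on $T_{\pi_I(x)}Z_I$ are distinct, so this space has only finitely many $P_x$-stable subspaces. We denote by $\Omega\subset Z\times Z$ the open $G$-orbit, and by $\Omega_x:=\{y:(x,y)\in\Omega\}$ the open $P_x$-orbit in $Z$. The groups $P_x\cap P_y$ are connected \cite[14.22]{BO}.

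It follows that only finitely many bundles $Q$ enter the definition of $\mu$, and all the classes $c_1(Q)$ are nef. Thus $\mu$ extends to a Lipschitz, superadditive and positively homogeneous function on $\mathbb R^m$, which is nonnegative on $\mathbb N^m$. Taking $Q=\pi_{\{i\}}^*T_{Z_{\{i\}}}$, one sees that $\mu(\beta)>0$ implies $\beta_i>0$ for all $i$.

\subsection{Two lemmas of linear algebra}

The first lemma is an instance of the usual argument for the uniqueness of a maximal destabilizing subobject.

\begin{lem}\label{average}
Let $W$ be an irreducible $G$-module of dimension $N$ and let $U,K\subset W$ be subspaces, with $K\neq0$. For general $\sigma\in G$ one has
$$N\dim(U\cap\sigma K)\leq\dim U\cdot\dim K.$$
Moreover, $M$ general translates of $K$ span $W$ if $M>(N/\dim K)\log N$.
\end{lem}

\begin{proof}
Let $e(U)$ be the value of $N\dim(U\cap\sigma K)-\dim U\dim K$ for general $\sigma$. The function $e$ is $G$-invariant, and
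$$e(U_1+U_2)+e(U_1\cap U_2)\geq e(U_1)+e(U_2).$$
Hence the sum of all the subspaces maximizing $e$ maximizes $e$ too, and it is $G$-stable. Since $e(0)=e(W)=0$, the maximum is $0$.

It follows that adding a general translate of $K$ multiplies the codimension of a subspace by at most $1-\dim K/N$. This gives the last assertion.
\end{proof}

The second lemma is Rado's theorem on independent transversals \cite{RA}, in the deficiency form of \cite{PE}. It is obtained by applying that theorem to bases of the spaces $U_i$, viewed in $W/U$, and using semicontinuity.

\begin{lem}\label{rado}
Let $U,U_1,\dots,U_\tau$ be subspaces of a finite-dimensional vector space $W$. For general $u_i\in U_i$ one has
$$\dim\Big(U+\sum_{i=1}^\tau\mathbb Cu_i\Big)=\min_{S\subset\{1,\dots,\tau\}}\Big\{\dim\Big(U+\sum_{i\in S}U_i\Big)+\tau-|S|\Big\}.$$
\end{lem}

\subsection{Regularity}

Let $\mathcal M_i$ be the kernel of $V_{\omega_i}\otimes\OO_Z\to\omega_i$, and let $L$ be nef. A one-dimensional subscheme $B\subset Z$ is called \emph{$L$-regular} if $V_L\to H^0(B,L)$ is surjective and $H^1(B,L)=H^1(B,\mathcal M_i\otimes L)=0$ for all $i$. This condition is open in flat families. If $\pi_I$ embeds $B$, then $B$ is $c\,\omega_I$-regular for large $c$, by Serre's theorems.

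\begin{lem}\label{regular}
If $B$ is $L$-regular and $L'-L$ is nef, then $B$ is $L'$-regular.
\end{lem}

\begin{proof}
We may assume that $L'=L+\omega_i$. On a one-dimensional scheme, the vanishing of $H^1$ is preserved by twisting by a globally generated line bundle. The map $V_{\omega_i}\otimes H^0(B,L)\to H^0(B,L')$ is surjective because $H^1(B,\mathcal M_i\otimes L)=0$.
\end{proof}

\subsection{Deformations of curves}

We recall a standard smoothing criterion (see \cite[II.1]{KO}, and \cite{SE} for its use in constructing curves with general moduli). Let $X\subset Z$ be a connected nodal curve with $H^1(T_{Z|X})=0$. Then the normal bundle of $X$ has no $H^1$, so $[X]$ is a smooth point of $\Hilb(Z)$. Moreover, every abstract deformation of $X$ lifts to a deformation in $Z$. Thus the general point of the component containing $[X]$ is a smooth curve with general moduli.

If $X=X'\cup X''$, where $X'$ and $X''$ meet in a finite set $\Delta$, and $\mathcal F$ is a vector bundle on $X$, there is an exact sequence
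\begin{equation}\label{glue}
0\to\mathcal F_{|X''}(-\Delta)\to\mathcal F\to\mathcal F_{|X'}\to0.
\end{equation}
In particular, suppose that $X$ is a tree of smooth curves and that $\mathcal F$ is globally generated. If $\mathcal F$ has no $H^1$ on any component, then $H^1(X,\mathcal F)=0$.

A map $f:\PP^1\to Z$ is \emph{$a$-free} if $f^*T_Z(-a)$ is globally generated. The next lemma is a variant of \cite[II.3.7 and II.3.14]{KO}.

\begin{lem}\label{attach}
Let $a\geq1$.
\begin{itemize}
\item[$(i)$] A general deformation of an $a$-free map is an isomorphism onto a well placed curve.
\item[$(ii)$] Let $X$ be a well placed nodal curve, let $R\subset X$ be a smooth rational $a$-free component, and let $\Delta\subset R$ be a set of at most $a-1$ smooth points of $X$. Then $R$ has a smooth $a$-free deformation $R'$ such that $R'\cap X=\Delta$ and $X\cup R'$ is nodal and well placed.
\end{itemize}
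\end{lem}

\begin{proof}
In case $(i)$ we set $X=\Delta=\emptyset$. Consider the smooth space of the $a$-free deformations $f$ of the given map which agree with it on $\Delta$. For every effective divisor $\Theta$ of degree $2$ on $\PP^1$ one has $H^1(f^*T_Z(-\Delta-\Theta))=0$. Hence the following evaluation maps on this space are smooth: the values at two distinct points outside $\Delta$, the $1$-jet at a point outside $\Delta$, and the derivative at a point of $\Delta$.

Let $\pi\in\Pi$ and let $t\neq t'$ be points outside $\Delta$. The conditions
$$\pi f(t)=\pi f(t'),\qquad d(\pi f)_t=0,\qquad\pi f(t)\in\pi(X)$$
have codimension at least $4$, $4$ and $3$ respectively. For general $f$ they are therefore not satisfied by any $t,t'$. Moreover, at the points of $\Delta$ the derivative of $\pi f$ is general, hence not tangent to $\pi(X)$.
\end{proof}

For every nonzero $\gamma\in\mathbb N^m$, the space of maps $\PP^1\to Z$ of class $\gamma$ is nonempty, smooth and irreducible \cite{KP}. The following is the Grauert--M\"ulich argument (compare \cite{PRT}).

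\begin{lem}\label{gm}
Let $\gamma\in\mathbb Z^m$ and let $a$ be an integer with $0\leq a\leq\mu(\gamma)-n$. Then the general map $\PP^1\to Z$ of class $\gamma$ is $a$-free.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the open set of the maps $f$ for which $f^*T_Z$ has the generic splitting type $a_1\geq\dots\geq a_n$. Let $i$ be the largest index with $a_i-a_{i+1}\geq2$, or $i=0$ if there is none. Let $\mathrm{ev}:\mathcal U\times\PP^1\to Z$ be the evaluation map. It is $G$-equivariant and smooth, and its fibres are irreducible because $P$ is connected.

The first $i$ summands define a subbundle $\mathcal S\subset\mathrm{ev}^*T_Z$. Its derivative along the fibres of $\mathrm{ev}$ is a homomorphism $T_{\mathrm{ev}}\to\mathcal Hom(\mathcal S,\mathrm{ev}^*T_Z/\mathcal S)$. On $\{f\}\times\PP^1$, the source is an extension of $T_{\PP^1}$ by the kernel of $H^0(f^*T_Z)\otimes\OO\to f^*T_Z$, and this kernel is a sum of copies of $\OO(-1)$. All summands of the target have degree at most $-2$. So the derivative vanishes, and $\mathcal S$ descends to a $G$-stable subbundle of $T_Z$. The quotient $Q$ satisfies $f^*Q=\bigoplus_{l>i}\OO(a_l)$, whence $\mu(\gamma)\leq a_{i+1}\leq a_n+n$.
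\end{proof}

\section{Technical lemmas on chains of curves}

\subsection{Links}

A \emph{link} is a well placed one-dimensional subscheme $D\subset Z$, together with two points $x,y$ at which $D$ is a smooth curve, such that:
\begin{itemize}
\item[(a)] $(x,y)\in\Omega$;
\item[(b)] every associated subvariety of $D$ (embedded points included) meets both $\Omega_x$ and $\Omega_y$;
\item[(c)] for every $\pi\in\Pi$, the line $d\pi(T_xD)$ is not $P_x$-stable.
\end{itemize}
A \emph{seed} is a link such that $D$ is a smooth connected curve with $H^1(T_{Z|D})=0$. For such a curve (b) follows from (a).

\begin{lem}\label{twolinks}
Let $(D',x',y')$ and $(D,x,y)$ be links with $y'=x$. For general $\sigma\in P_x$, the scheme $D'\cap\sigma D$ is the reduced point $x$, and $D'\cup\sigma D$ is well placed.
\end{lem}

\begin{proof}
Let $\pi\in\Pi$. By (b), the schemes $\pi(D')$ and $\pi(D)$ meet every $P_x$-orbit, except the open one, in finite sets. Apply Kleiman's theorem \cite{KL} to each orbit of positive dimension. It shows that $\pi(D')$ and $\pi(\sigma D)$ meet only at $\pi(x)$. By (c) their tangent lines there are distinct.
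\end{proof}

\begin{lem}\label{seeds}
Let $\gamma\in\mathbb Z^m$ and let $a,b,g$ be integers with
$$3\leq a\leq\mu(\gamma)-n,\qquad b\geq1,\qquad0\leq g\leq(b-1)(a-2).$$
Then there is a seed of class $b\gamma$ and genus $g$. If $b=1$, it can be taken to be $a$-free.
\end{lem}

\begin{proof}
By Lemmas \ref{gm} and \ref{attach}, a general map $f$ of class $\gamma$ embeds $\PP^1$ as a well placed $a$-free curve $R_1$. Its $1$-jet at $0$ and its value at $\infty$ are jointly general, so $x=f(0)$ and $y=f(\infty)$ satisfy (a) and (c).

Write $g=g_2+\dots+g_b$ with $0\leq g_i\leq a-2$. By Lemma \ref{attach} we can successively attach deformations $R_i$ of $R_{i-1}$ at $g_i+1$ general points of $R_{i-1}$. The union $X$ is a well placed nodal curve of class $b\gamma$ and genus $g$, and (\ref{glue}) gives $H^1(T_{Z|X})=0$. A general smoothing of $(X,x,y)$ is a seed, since all the required conditions are open.
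\end{proof}

We need two more links. Fix $\gamma_0\in\mathbb N^m$ with $\mu(\gamma_0)\geq n+3$, and a $3$-free rational seed $(R,x,y)$ of class $\gamma_0$. Let $u,z$ be general points of $R$, so that $(u,z),(x,z),(y,z)\in\Omega$. Apply Lemma \ref{attach} with $X=R$ and $\Delta=\{u,z\}$, and set
$$F:=R\cup R'.$$
Let $\Lambda\subset T_zZ$ be a general $4$-dimensional subspace containing the plane $T_zF$. Then $d\pi$ is injective on $\Lambda$ for all $\pi\in\Pi$. Let $z_\Lambda$ be the subscheme of length $5$ of the first infinitesimal neighbourhood of $z$ with tangent space $\Lambda$, and set
$$F^\sharp:=F\cup z_\Lambda.$$
Since $T_zF^\sharp=\Lambda$, both $(F,x,y)$ and $(F^\sharp,x,y)$ are links. One has
\begin{equation}\label{plustwo}
\chi(\OO_{F^\sharp})=\chi(\OO_F)+2.
\end{equation}

\subsection{Graphs and their realizations}

For the rest of this section we fix $0<\varepsilon<1$ and a finite set $\DD$ of links. We write $v\ll w$ if $v\leq cw$ for a constant $c>0$ depending only on $Z$, $\varepsilon$ and $\DD$.

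By a \emph{graph} we mean a finite oriented graph without loops, possibly with multiple edges, in which every edge $e$ is labelled by a link $(D_e,x_e,y_e)\in\DD$. A \emph{realization} of a graph $\Gamma$ assigns a point $p_v\in Z$ to each vertex $v$ and an element $\sigma_e\in G$ to each edge $e$, in such a way that $\sigma_e(x_e,y_e)=(p_v,p_w)$ if $e$ goes from $v$ to $w$. The \emph{associated scheme} is $\bigcup_e\sigma_eD_e$.

The realizations form a principal bundle over a dense open subset of a power of $Z$, with connected structure group $\prod_e(P_{x_e}\cap P_{y_e})$. They therefore form an irreducible variety $\RR(\Gamma)$, on which $G$ acts. For a subgraph $\Gamma'$, the restriction map $\RR(\Gamma)\to\RR(\Gamma')$ is dominant and its nonempty fibres are irreducible. The realization space of a disjoint union is the product of the realization spaces, and that of a single edge is $G$.

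A \emph{chain} is a disjoint union of oriented paths, each having at least one edge. Consider a general realization of a chain. Consecutive links meet in one reduced point by Lemma \ref{twolinks}, and all other pairs of links are disjoint by Kleiman's theorem. Hence the Euler characteristic of a line bundle $L$ on the associated scheme is
$$\chi_L(\Gamma):=\sum_e\chi(L_{|D_e})-\#\{\text{vertices of valence }2\}.$$

By Lemma \ref{twolinks} there is an integer $c_0$ such that the scheme associated to a general realization of any path with one or two edges is $c_0\omega_I$-regular, for all $\pi_I\in\Pi$. \emph{From now until the end of the section, $L$ is an $\varepsilon$-wide line bundle, and $k:=|L|$ is larger than a constant depending only on $Z$, $\varepsilon$ and $\DD$.} We set $N:=N_L$, so that
\begin{equation}\label{size}
k^4\ll N\ll k^n.
\end{equation}
By Lemma \ref{regular}, the schemes just mentioned are $L$-regular. In particular $\dim\spn{D}_L=\chi(L_{|D})$ for $D\in\DD$. Also, if $D',D$ are consecutive links of a general realization, meeting at $p$, then
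\begin{equation}\label{consecutive}
\spn{D'}_L\cap\spn{D}_L=\spn{p}_L.
\end{equation}

We omit the subscript $L$ when no confusion arises. Given a realization of a graph $\Gamma$, we write $\spn{\Gamma}$ for the subspace of $V_L^\vee$ defined by the associated scheme. The \emph{rank} $\rk_L(\Gamma)$ is the maximum of $\dim\spn{\Gamma}$, which is attained by a general realization. For a chain one has $\rk_L(\Gamma)\leq\chi_L(\Gamma)$, and we call the chain \emph{dependent} if the inequality is strict.

\subsection{Dependent chains}

The following lemma is our substitute for the stationarity lemma of \cite{BC1}.

\begin{lem}\label{stationary}
Let $\Gamma$ be a dependent chain. There are a subchain $\Gamma_0\subset\Gamma$, a graph $\Gamma^+=\Gamma_0\cup A$, a path $B$ with one or two edges, and an integer $j\geq1$, with the following properties.
\begin{itemize}
\item[$(i)$] Either $B$ is disjoint from $\Gamma^+$, or $B$ has two edges and meets $\Gamma^+$ only in its initial vertex $q$, which belongs to $A$.
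\item[$(ii)$] All labels of $A$ occur in $\Gamma$, and at most $6j$ edges of $\Gamma^+$ have an endpoint in $A$.
\item[$(iii)$] For a general realization of $\Gamma^+\cup B$, the space $J:=\spn{\Gamma^+}\cap\spn{B}$ has dimension $j$, and it depends only on the induced realization of $A\cup B$.
\item[$(iv)$] Let $D$ be the last link of $B$ in this realization, and let $D'$ be the other one, or $D'=\emptyset$ if $B$ has one edge. Then $J\not\subset\spn{D'}$.
\end{itemize}
\end{lem}

\begin{proof}
List the edges of $\Gamma$ path by path, following the orientation, and take a general realization. Since $\Gamma$ is dependent, there is an edge $e$, realized by a link $D$, for which $\spn{D}$ meets the span of the earlier links in more than the expected space. The expected space is $\spn{p}$ if $e$ has a predecessor $D'$ in its path, meeting $D$ at $p$, and it is $0$ otherwise.

Let $B$ consist of $e$ and its predecessor, if there is one. Let $\Gamma_0$ consist of the remaining earlier edges and their endpoints. Choose $\lambda\in\spn{D}$ outside the expected space such that $\lambda=\alpha+\lambda'$, with $\alpha\in\spn{\Gamma_0}$ and $\lambda'\in\spn{D'}$. Then $\alpha\in\spn{\Gamma_0}\cap\spn{B}$, and $\alpha\notin\spn{D'}$ by (\ref{consecutive}). Thus $(iv)$ will hold for any enlargement $\Gamma^+$ of $\Gamma_0$.

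We start from $\Gamma^+=\Gamma_0$ and $A=\Gamma_0\cap B$, which is empty or equal to $\{q\}$. We allow two operations on $\Gamma^+$:
\begin{itemize}
\item[(1)] add a new edge parallel to an edge of $\Gamma_0$, with the same orientation and label;
\item[(2)] choose a vertex $v\notin A$, and add a new vertex $v'$ together with copies of the edges at $v$, joining $v'$ to the neighbours of $v$.
\end{itemize}
If one of these operations increases the generic dimension of $\spn{\Gamma^+}\cap\spn{B}$, we perform it, and we add to $A$ the new edges and their endpoints. The process stops after some number $t$ of steps, because the dimension is bounded by $\dim\spn{B}$. The final dimension $j$ is at least $t+1$.

A vertex outside $A$ lies only on edges of $\Gamma_0$, so it has valence at most $2$. Hence each step creates at most two edges and puts at most two vertices of $\Gamma_0$ into $A$. The number of edges with an endpoint in $A$ is thus at most $2t+2(2t+1)\leq6j$. This proves $(i)$ and $(ii)$.

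For $(iii)$, let $\Gamma^{++}$ be obtained from the final graph $\Gamma^+$ by one more operation. It contains two copies of $\Gamma^+$. In a general realization of $\Gamma^{++}\cup B$, the two corresponding spaces $J$ are contained in $\spn{\Gamma^{++}}\cap\spn{B}$. All three spaces have dimension $j$, so they coincide.

For operation (1), this says that the rational map $J$ from $\RR(\Gamma^+\cup B)$ to the Grassmannian is invariant under the factor $P_{x_e}\cap P_{y_e}$ of the structure group, for every edge $e$ of $\Gamma_0$. So $J$ descends to a rational map on $\RR(A\cup B)\times Z^l$, where $l$ is the number of vertices of $\Gamma^+$ outside $A$. For operation (2), it says that this map does not depend on any of the $l$ factors $Z$.
\end{proof}

We keep the notation of Lemma \ref{stationary}. For general $\mathbf a\in\RR(A)$, the realizations $\mathbf b$ of $B$ which are compatible with $\mathbf a$ form an irreducible variety. Let $K(\mathbf a)\subset V_L^\vee$ be the span of the spaces $J(\mathbf a,\mathbf b)$ for general $\mathbf b$. It is already spanned by $N$ general such spaces, so $K$ is a $G$-equivariant rational map from $\RR(A)$ to a Grassmannian. By $(iii)$, a general realization of $\Gamma^+$, inducing $\mathbf a$ on $A$, satisfies
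\begin{equation}\label{contained}
K(\mathbf a)\subset\spn{\Gamma^+}.
\end{equation}

\begin{lem}\label{large}
Let $\kappa:=\dim K(\mathbf a)$ for general $\mathbf a$. Then
$$N/\kappa\ll\min\{k,\,(k/j)^n\}.$$
\end{lem}

\begin{proof}
Fix a general $\mathbf a$ and write $K=K(\mathbf a)$. By Lemma \ref{stationary} $(i)$, for general $\mathbf b$ the link $D$ is a general $G$-translate of its label. The link $D'$, if present, moves at least under the stabilizer of its initial point. We use the same letter for $\mathbf b$ and for the scheme $D'\cup D$. Choose a constant $c_1\geq1$, depending only on $\DD$, such that for all nef $L'$
$$L'\cdot\mathbf b\leq c_1|L'|\qquad\text{and}\qquad\dim\spn{\mathbf b}_{L'}\leq c_1(|L'|+1).$$

\emph{First bound.} There is a finite set $\mathcal E$ of nef line bundles, depending only on $\DD$, such that the ideal $\bigoplus_{L'}H^0(\II_{D'}\otimes L')$ is generated in degrees belonging to $\mathcal E$. For general $\mathbf b$, choose $\lambda\in J(\mathbf a,\mathbf b)\smallsetminus\spn{D'}$. Then there are $L_0\in\mathcal E$ and $\psi\in H^0(\II_{D'}\otimes L_0)$ such that the functional
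$$\lambda_\psi:V_{L-L_0}\to\mathbb C,\qquad\varphi\mapsto\lambda(\psi\varphi),$$
is nonzero. If $\varphi$ vanishes on $D$, then $\psi\varphi$ vanishes on $\mathbf b$. Hence $\lambda_\psi\in\spn{D}_{L-L_0}$. On the other hand $\lambda_\psi$ lies in the image $K'$ of the contraction map $V_{L_0}\otimes K\to V_{L-L_0}^\vee$, and $K'$ does not depend on $\mathbf b$.

Since $\mathcal E$ is finite, there is one $L_0$ for which $K'\cap\spn{D}_{L-L_0}\neq0$ for a dense set of translates $D$. Lemma \ref{average} then gives
$$N_{L_0}\,\kappa\cdot c_1(k+1)\geq\dim K'\cdot\dim\spn{D}_{L-L_0}\geq N_{L-L_0}\geq N/N_{L_0}.$$
Thus $N/\kappa\ll k$.

\emph{Second bound.} Since $j\leq2c_1k$, the number $\theta:=j/(4c_1k)$ is at most $1/2$. Let $L_1:=\lfloor\theta L\rfloor$. Then
$$L_1\cdot\mathbf b\leq j/4\qquad\text{and}\qquad\dim\spn{\mathbf b}_{L_1}\leq2c_1j.$$
Moreover, a general $\mathbf b$ is $(L-L_1)$-regular, because $\varepsilon k/2\geq c_0$.

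Let $h:=\lceil N_{L_1}/(2c_1j)\rceil$. We choose $\mathbf b_1,\dots,\mathbf b_h$ one after the other. For $i\leq h$ there is a nonzero $\psi\in V_{L_1}$ vanishing on $\mathbf b_1,\dots,\mathbf b_{i-1}$, since these impose fewer than $N_{L_1}$ conditions. Now take $\mathbf b_i$ general. By property (b) of links, $\psi$ vanishes identically on no associated subvariety of $\mathbf b_i$, so it is a nonzerodivisor on $\mathbf b_i$. By regularity, the image of $\psi V_{L-L_1}$ in $H^0(\mathbf b_i,L)=\spn{\mathbf b_i}^\vee$ has codimension $L_1\cdot\mathbf b_i\leq j/4$.

The space $\psi V_{L-L_1}$ is annihilated by $\spn{\mathbf b_1}+\dots+\spn{\mathbf b_{i-1}}$. Hence this sum meets $\spn{\mathbf b_i}$ in dimension at most $j/4$. Each of the spaces $J(\mathbf a,\mathbf b_i)\subset\spn{\mathbf b_i}$ therefore adds at least $3j/4$ to the dimension of the span of the previous ones. Using (\ref{weyl}) we obtain
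$$\kappa\geq\frac{3jh}4\geq\frac{3N_{L_1}}{8c_1}\geq\frac3{8c_1}\Big(\frac j{8c_1k}\Big)^nN.\qedhere$$
\end{proof}

\begin{lem}\label{fill}
Let $\nu:=\lceil k^{2-1/(2n)}\rceil$ and let $\Gamma$ be a dependent chain. Let $\widetilde\Gamma$ be the disjoint union of $\Gamma$ and of $\nu$ isolated edges for each label occurring in $\Gamma$. Then $\rk_L(\widetilde\Gamma)=N$.
\end{lem}

\begin{proof}
Let $M:=\lfloor(N/\kappa)\log N\rfloor+1$. One has $jk\leq k^{2-1/n}$ if $j\leq k^{1-1/n}$, and $j(k/j)^n\leq k^{2-1/n}$ otherwise. Lemma \ref{large} and (\ref{size}) thus give $jM\ll k^{2-1/n}\log k$. As $k$ is large, $6jM\leq\nu$.

Let $\Gamma^-$ be obtained from $\Gamma^+$ by deleting the vertices of $A$ and all edges incident to them. It is a subgraph of $\Gamma$. Let $\Gamma^*$ be the union of $M$ copies of $\Gamma^+$ glued along $\Gamma^-$. The $M$ copies of $A$ in $\Gamma^*$ are disjoint, so a general realization of $\Gamma^*$ induces a general point $(\mathbf a_1,\dots,\mathbf a_M)$ of $\RR(A)^M$. By (\ref{contained}),
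$$\spn{\Gamma^*}\supset K(\mathbf a_1)+\dots+K(\mathbf a_M).$$
By Lemma \ref{average} and equivariance, the right hand side is $V_L^\vee$ when the $\mathbf a_i$ are general translates of one point of the domain of $K$. By semicontinuity the same holds for general $\mathbf a_i$. Hence $\rk_L(\Gamma^*)=N$.

Finally, extend a general realization of $\Gamma^-$ both to $\Gamma$ and, in a general way, to $\Gamma^*$. There are at most $6jM\leq\nu$ edges of $\Gamma^*$ outside $\Gamma^-$, and their labels occur in $\Gamma$. Placing isolated edges of $\widetilde\Gamma$ on the corresponding links, we get a realization with $\spn{\widetilde\Gamma}\supset\spn{\Gamma^*}=V_L^\vee$.
\end{proof}

\begin{prop}\label{approximate}
Let $E:=k^{3-1/(3n)}$. For every chain $\Gamma$ the following hold:
\begin{itemize}
\item[$(i)$] if $\chi_L(\Gamma)\leq N-E$, then $\rk_L(\Gamma)=\chi_L(\Gamma)$;
\item[$(ii)$] if $\chi_L(\Gamma)\geq N+E$, then $\rk_L(\Gamma)=N$;
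\item[$(iii)$] if $\chi_L(\Gamma)>N-E$, then $\rk_L(\Gamma)\geq N-2E$.
\end{itemize}
\end{prop}

\begin{proof}
Adding or deleting an edge changes $\chi_L$ and $\rk_L$ by $O(k)$, and $k\nu=o(E)$.

$(i)$ If $\Gamma$ were dependent, Lemma \ref{fill} would give $N\leq\chi_L(\Gamma)+O(k\nu)<\chi_L(\Gamma)+E$.

$(ii)$ Call a label \emph{frequent} if it occurs on at least $3\nu|\DD|$ edges of $\Gamma$. Each edge shares a vertex with at most two others. So we can select, one at a time, $\nu$ edges for each frequent label, in such a way that no two selected edges share a vertex. Delete from $\Gamma$ the selected edges, the edges adjacent to them, all edges whose label is not frequent, and then all isolated vertices. The resulting chain $\Gamma'$ has $\chi_L(\Gamma')\geq N+E-O(k\nu)>N$, so it is dependent. The graph $\widetilde{\Gamma'}$ of Lemma \ref{fill} is isomorphic to a subgraph of $\Gamma$, formed by $\Gamma'$ and selected edges. Hence $\rk_L(\Gamma)=N$.

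$(iii)$ By (\ref{size}) one has $N>2E$. Deleting edges one at a time, we reach a subchain with $N-2E\leq\chi_L\leq N-E$, and $(i)$ applies to it.
\end{proof}

\section{The main result}

We now pass from Proposition \ref{approximate} to an exact statement. We use a path in which a fixed proportion of the links are copies of $F$, and in each copy we pull the two components apart at the point $z$.

\begin{teo}\label{exact}
Let $0<\varepsilon<1$ and let $\DD_0$ be a finite set of seeds. There is an integer $\tau_0$ with the following property. Let $\tau\geq\tau_0$ and let $D_1,\dots,D_l\in\DD_0$, repetitions allowed, with $l\leq2\tau$. Set
$$\beta:=2\tau\gamma_0+\sum_i[D_i],\qquad g:=\sum_ig(D_i).$$
Then $\Hilb(Z)$ has an irreducible component whose general point is a smooth connected curve $C$ of class $\beta$ and genus $g$ satisfying $(i)$ and $(ii)$ of Theorem \ref{main}. Moreover, $H^0(\II_C\otimes\omega_i)=0$ for all $i$.
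\end{teo}

\begin{proof}
Let $\DD:=\DD_0\cup\{F,F^\sharp\}$. Let $\Gamma$ be a path with $\tau$ edges labelled by $F$ and $l$ edges labelled by $D_1,\dots,D_l$. For $S\subset\{1,\dots,\tau\}$, let $\Gamma_S$ be obtained by replacing $F$ by $F^\sharp$ on the edges indexed by $S$. All these paths have the same realizations. In Steps 1--3, $L$ is an $\varepsilon$-wide line bundle with $k=|L|\geq k_0$, where $k_0\geq2$ is a large constant depending only on $Z$, $\varepsilon$ and $\DD$. We write $\chi:=\chi_L(\Gamma)$. By (\ref{plustwo}), and since $F$ has arithmetic genus $1$,
$$\chi_L(\Gamma_S)=\chi+2|S|,\qquad\chi+\tau=L\cdot\beta+1-g.$$

\emph{Step 1. For every $S$ one has}
\begin{equation}\label{inequality}
\rk_L(\Gamma_S)+\tau-|S|\geq\min\{N,\chi+\tau\}.
\end{equation}
If $\chi+2|S|$ is at most $N-E$ or at least $N+E$, this follows from Proposition \ref{approximate} $(i)$ or $(ii)$. So assume that
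$$N-E<\chi+2|S|<N+E.$$
The path has at most $3\tau$ edges, hence $k^4\ll N-E\ll k\tau$. Since $E=o(k^3)$, it follows that $\tau\geq7E$. Proposition \ref{approximate} $(iii)$ gives $\rk_L(\Gamma_S)\geq N-2E$. If $\tau-|S|\geq2E$, the left hand side of (\ref{inequality}) is then at least $N$. Otherwise
$$\chi+\tau=(\chi+2|S|)+2(\tau-|S|)-\tau<N+E+4E-7E\leq\rk_L(\Gamma_S).$$

\emph{Step 2. Embedded points.} Let $X_0$ be the nodal curve associated to a very general realization of $\Gamma$. Denote by $R_i$, $R'_i$, $u_i$, $z_i$, $\Lambda_i$ the translates of $R$, $R'$, $u$, $z$, $\Lambda$ corresponding to the $i$-th copy of $F$. Choose very general vectors $v_i\in\Lambda_i$, and set
$$I'_L:=\{\varphi\in H^0(\II_{X_0}\otimes L):d\varphi_{z_i}(v_i)=0\text{ for }i=1,\dots,\tau\}.$$
We apply Lemma \ref{rado} with $U=\spn{X_0}$ and $U_i=\spn{(z_i)_{\Lambda_i}}$. Modulo $U$, a general element of $U_i$ is the derivative at $z_i$ along a general vector of $\Lambda_i$. Moreover $U+\sum_{i\in S}U_i=\spn{\Gamma_S}$. Hence (\ref{inequality}) gives
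\begin{equation}\label{limit}
\dim I'_L\leq\max\{0,N-(L\cdot\beta+1-g)\}.
\end{equation}
As the choices are very general, this holds for all the line bundles $L$ under consideration at once.

\emph{Step 3. Separating the nodes and smoothing.} Since $(u_i,z_i)\in\Omega$, there is an element $\xi_i$ of the Lie algebra of $P_{u_i}$ whose vector field has the value $v_i$ at $z_i$. Let $X_t$ be obtained from $X_0$ by replacing each $R'_i$ by $\exp(t\xi_i)R'_i$.

The vector $v_i$ does not lie in the plane $T_{z_i}X_0$. Hence, for small $t\neq0$, the curve $\exp(t\xi_i)R'_i$ misses $R_i$ near $z_i$. It meets the rest of $X_t$ only at $u_i$, where it forms a node with $R_i$. Thus $X_t$ is a tree of smooth curves, of class $\beta$ and genus $g$. By (\ref{glue}) one has
$$H^1(T_{Z|X_t})=0\qquad\text{and}\qquad H^1(L_{|X_t})=0.$$
For $t$ in a small punctured disc, the points $[X_t]$ are smooth points of $\Hilb(Z)$. They therefore lie on a single irreducible component $\mathcal H$, which does not depend on $L$. The general point of $\mathcal H$ is a smooth connected curve $C$ with $H^1(T_{Z|C})=0$.

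Suppose that $t\to0$ along a sequence of nonzero numbers, and that sections $\varphi_t\in H^0(\II_{X_t}\otimes L)$ converge to $\varphi$. Then $\varphi$ vanishes on $X_0$. Since $\varphi_t$ vanishes both at $z_i$ and at $\exp(t\xi_i)z_i$, one also has $d\varphi_{z_i}(v_i)=0$. So $\varphi\in I'_L$. By the compactness of Grassmannians, $h^0(\II_{X_t}\otimes L)\leq\dim I'_L$ for small $t\neq0$.

By (\ref{limit}) and semicontinuity, a general $[C]\in\mathcal H$ satisfies
$$h^0(L_{|C})=L\cdot\beta+1-g\qquad\text{and}\qquad h^0(\II_C\otimes L)\leq\max\{0,N-h^0(L_{|C})\}.$$
In other words, $C$ has maximal rank with respect to $L$.

\emph{Step 4. Conclusion.} Let $L$ be $\varepsilon$-wide with $|L|<k_0$. It has a multiple $L'$ with $k_0\leq|L'|<2k_0$, and $L'$ is $\varepsilon$-wide. For general $[C]\in\mathcal H$ one has $h^0(L'_{|C})=\chi_{L'}(\Gamma)+\tau\geq\tau$. Take $\tau_0$ larger than all the numbers $N_{L'}$ with $|L'|<2k_0$. Then Step 3 gives $H^0(\II_C\otimes L')=0$, and hence $H^0(\II_C\otimes L)=0$. The case $L=\omega_1+\dots+\omega_m$ yields the last assertion of the theorem.

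So a very general $[C]\in\mathcal H$ has maximal rank with respect to all $\varepsilon$-wide line bundles. For large $c$ and $\pi_I\in\Pi$, the line bundle $c\,\omega_I$ is $\varepsilon$-wide, it has large degree on $C$, and it has more sections on $Z$ than on $C$. Hence $C$ is $c\,\omega_I$-regular for all $\pi_I\in\Pi$. This is an open condition on $\mathcal H$, and by Lemma \ref{regular} it implies the surjectivity of the restriction map for all $\varepsilon$-wide $L$ with $|L|\geq c/\varepsilon$. Only finitely many other $L$ remain. Therefore property $(ii)$ holds on a dense open subset of $\mathcal H$.
\end{proof}

It remains to reach every pair $(\beta,g)$ of Theorem \ref{main} with a finite set of seeds.

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be a large integer, to be chosen in terms of $Z$ and $\varepsilon$. Assume that $d:=|\beta|\geq b^2$, and set $s:=\lfloor d/b^2\rfloor$ and $\tau:=sb$. Then
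$$\frac d{2b}\leq\tau\leq\frac db.$$
Dividing each coordinate of $\beta$ by $\tau$ with remainder, we write $\beta=\tau\gamma'+\eta_1+\dots+\eta_\tau$, with $\gamma'\in\mathbb N^m$ and $\eta_i\in\{0,1\}^m$. Let $\gamma:=\gamma'-3\gamma_0$. Then
\begin{equation}\label{decomposition}
\beta=2\tau\gamma_0+\sum_{i=1}^\tau(\gamma_0+\eta_i)+s\cdot b\gamma.
\end{equation}

Let $a:=\lfloor\mu(\gamma)\rfloor-n$. The vector $\gamma-\beta/\tau$ is bounded in terms of $Z$, and $\mu$ is Lipschitz. So there are constants $c_2,c_3$, depending only on $Z$, such that
$$a-2\geq\frac{\mu(\beta)}\tau-c_2\geq\varepsilon b-c_2$$
and
$$s(b-1)(a-2)\geq\Big(1-\frac1b\Big)\big(\mu(\beta)-c_2\tau\big)\geq\mu(\beta)-\frac{c_3d}b.$$
We choose $b\geq\max\{c_2+1,c_3\}/\varepsilon$. Then $a\geq3$ and $g\leq s(b-1)(a-2)$. Write $g=g_1+\dots+g_s$ with $0\leq g_i\leq(b-1)(a-2)$.

By Lemma \ref{seeds} there are seeds of class $b\gamma$ and genus $g_i$. Since $\mu(\gamma_0+\eta_i)\geq\mu(\gamma_0)\geq n+3$, there are also rational seeds of class $\gamma_0+\eta_i$. One has $\gamma\in\mathbb N^m$, because $\mu(\gamma)>0$, and $|\gamma|\leq d/\tau\leq2b$. Hence only finitely many classes and genera occur, and all these seeds can be taken from a finite set $\DD_0$ depending only on $Z$ and $\varepsilon$. Their number is $\tau+s\leq2\tau$. By (\ref{decomposition}), Theorem \ref{exact} applies as soon as $d\geq d_0:=\max\{b^2,2b\tau_0\}$.
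\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
The variety $Z$ carries a K\"ahler--Einstein metric, so $T_Z$ is semistable \cite[Chapter V]{KOB}. Hence $\mu(d)=\iota d/n$. All positive powers of $\OO_Z(1)$ are $\varepsilon$-wide, and the first assertion follows from Theorem \ref{main}. The second follows because the smooth rational curves of a given degree form an irreducible family \cite{KP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
Let $Z=\PP^{r_1}\times\dots\times\PP^{r_m}$, $G=\prod SL_{r_i+1}$ and $\beta=(d_1,\dots,d_m)$. The equivariant quotients of $T_Z$ are direct sums of the pullbacks of the bundles $T_{\PP^{r_i}}$, so that
$$\mu(\beta)=\min_i\frac{(r_i+1)d_i}{r_i}\geq g+\frac{\varepsilon d}{\max_ir_i}.$$
Theorem \ref{main} gives an embedding of a general curve $C$ in $Z$ which has maximal rank with respect to all line bundles, and so do all nearby embeddings. By the last assertion of Theorem \ref{exact}, it is given by linear series of dimensions $r_1,\dots,r_m$. Since $\rho(g,r_i,d_i)>0$, the varieties $G^{r_i}_{d_i}(C)$ are irreducible \cite{FL,GI}. Hence the conclusion holds for general linear series.
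\end{proof}

\begin{oss}
Theorem \ref{main} is asymptotic. We have not computed $d_0$, and the strip $\mu(\beta)-\varepsilon|\beta|<g\leq\mu(\beta)$ is not covered. The bound $4$ on the dimension is used in an essential way twice. It provides the pencil of directions $\Lambda/T_zF$ for an embedded point. It also ensures that, in the critical case of Step 1, the number $\tau$ of available nodes is larger than the error $E$. Homogeneous threefolds would therefore need a different argument.
\end{oss}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander, A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000), 303--325.

\bibitem{BA} E. Ballico, \emph{On the multigraded Hilbert function of lines and rational curves in multiprojective spaces}, University of Trento repository, handle 11572/371967.

\bibitem{BE1} E. Ballico, Ph. Ellia, \emph{Beyond the maximal rank conjecture for curves in $\PP^3$}, in Space Curves, Lecture Notes in Math. 1266, Springer-Verlag, 1987, 1--23.

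\bibitem{BE2} E. Ballico, Ph. Ellia, \emph{The maximal rank conjecture for non-special curves in $\PP^n$}, Math. Z. 196 (1987), 355--367.

\bibitem{BC1} A. T. Blomenhofer, A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BC2} A. Blomenhofer, A. Casarotti, \emph{On defectivity of joins, reducible secants and Fr\"oberg's conjecture}, arXiv:2509.10443.

\bibitem{BO} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer-Verlag, 1991.

\bibitem{FL} W. Fulton, R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem{GI} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem{HH} R. Hartshorne, A. Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer-Verlag, 1982, 169--188.

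\bibitem{HI} A. Hirschowitz, \emph{Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math. 146 (1981), 209--230.

\bibitem{KP} B. Kim, R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic Geometry and Mirror Symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem{KL} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KOB} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{KO} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer-Verlag, 1996.

\bibitem{LA} E. Larson, \emph{The Maximal Rank Conjecture}, arXiv:1711.04906.

\bibitem{LI} C. Lian, \emph{General curves on smooth quadric hypersurfaces}, arXiv:2611.23141.

\bibitem{PRT} A. Patel, E. Riedl, D. Tseng, \emph{Moduli of linear slices of high degree smooth hypersurfaces}, Algebra Number Theory 18 (2024).

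\bibitem{PE} H. Perfect, \emph{A generalization of Rado's theorem on independent transversals}, Proc. Cambridge Philos. Soc. 66 (1969), 513--515.

\bibitem{RA} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem{SE} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984), 25--57.

\end{thebibliography}
\end{document}
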